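\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem*{Example}{Example}
\newtheorem*{Examples}{Examples}
\newtheorem*{Remark}{Remark}

\newcommand{\Lp}{\Delta}
\newcommand{\Lc}{\widetilde{\Delta}}
\newcommand{\lc}{\widetilde{\lambda}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hh}{{\mathbb H}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Rel}{{\mathcal R}}
\newcommand{\wa}{{\mathbf a}}
\newcommand{\wb}{{\mathbf b}}

\title{Heat kernel and eigenvalue comparison for tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
We show that the regular tessellation $\G_{p,q}$ is extremal for the heat
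flow among tessellations whose vertex and face degrees are bounded, from
above or from below, by $p$ and $q$. This yields exact discrete versions of
the comparison theorems of Cheeger--Yau, Debiard--Gaveau--Mazet, Cheng and
McKean. We also determine the case of equality in McKean's estimate and prove
heat kernel comparisons in all dimensions.
\end{abstract}

\section{Introduction}

Let $\G=(\V,\E,\F)$ be a tessellation, that is, a decomposition of a surface
into polygons with finitely or infinitely many sides (see Subsection
\ref{ss:tess}). We write $|v|$ and $|f|$ for the degrees of vertices and
faces, and $d$ for the graph distance. The {\em local} geometry of $\G$ is
measured by the corner curvature
$$ \kappa_C(v,f)=\frac1{|v|}+\frac1{|f|}-\frac12, \qquad v\in f. $$
Thus upper bounds on the degrees are lower curvature bounds, and lower bounds
on the degrees are upper curvature bounds. The role of the spaces of constant
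curvature is played by the regular tessellations $\G_{p,q}$ of the sphere,
the Euclidean plane or the hyperbolic plane, in which $|v|=p$ and $|f|=q$
throughout.

Guided by this analogy, Keller and Peyerimhoff \cite{KP1,KP2} bounded the
bottom of the spectrum in terms of curvature. Their bounds pass through the
Cheeger constant and the exponential growth, and are sharp for regular trees.
Our aim is to compare the Laplacian of $\G$ directly with that of $\G_{p,q}$,
so that nothing is lost for any value of $p$ and $q$. The {\em global}
objects to be compared are the following.

\begin{Definition}
The {\em physical} and the {\em combinatorial Laplacian} are
$$ (\Lp\varphi)(v)=\sum_{v'\sim v}(\varphi(v)-\varphi(v'))
\quad\text{and}\quad (\Lc\varphi)(v)=\frac1{|v|}(\Lp\varphi)(v), $$
acting in $l^2(\V)$ and $l^2(\V,\deg)$. The bottom of the spectrum and of the
essential spectrum of $\Lc$ are denoted by $\lc_0(\G)$ and
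$\lc_0^{ess}(\G)$. The {\em random walk} $(Z_t)_{t\ge0}$ jumps at rate one to
a uniformly chosen neighbor, and the {\em heat kernel} is
$$ k_t(v,v')={\mathbb P}_v(Z_t=v')=(e^{-t\Lc}\delta_{v'})(v). $$
\end{Definition}

Our results are stated in Subsections \ref{ss:heat} and \ref{ss:spec}. We
\begin{itemize}
\item couple the random walks on $\G$ and $\G_{p,q}$ so that their distances
  from the root are ordered at all times, which bounds the heat kernel of
  $\G$ from below or from above by that of $\G_{p,q}$ (Theorem \ref{t:main}),
\item extend the lower bound to tessellations of any dimension, and prove an
  upper bound for CAT(0) cube complexes of any dimension (Theorems
  \ref{t:flag} and \ref{t:cube}),
\item deduce the optimal bounds for the bottom of the (essential) spectrum,
  and characterise equality in the lower bound (Corollaries \ref{c:cheng} and
  \ref{c:mckean}, Theorem \ref{t:equal}).
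\end{itemize}

Let us describe earlier work. On Riemannian manifolds, the heat kernel was
compared with that of a space form by Debiard, Gaveau and Mazet \cite{DGM}
and by Cheeger and Yau \cite{CY}. The corresponding eigenvalue estimates are
those of McKean \cite{McK} and Cheng \cite{Ch}. For tessellations, exact
comparisons with $\G_{p,q}$ are available for geometric quantities. The growth
of face-regular tessellations is treated in \cite{KP1,KP2}, and Oh \cite{Oh}
proved that $\G_{p,q}$ has the extremal Cheeger constants under either type
of degree bounds. Estimates for the bottom of the spectrum were given in
\cite{Zu,HiShi,KP1,DM}. In particular, Dvo\v r\'ak and Mohar \cite{DM} bounded
the adjacency spectral radius of $p$-regular plane tessellations with
$|f|\ge q$ by $2\sqrt{p-1}+2/(q-3)$, for $p,q\ge4$, and asked for the exact
behavior. Corollary \ref{c:mckean} shows that the maximum is attained by
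$\G_{p,q}$. One difficulty is that no formula for $\lc_0(\G_{p,q})$ is known
in the hyperbolic case with $q<\infty$. We are not aware of an earlier exact
comparison of heat kernels or spectra with these models.

The Riemannian proofs use the distance function to transplant radial
functions from the model. The heat kernel of $\G_{p,q}$ is in general not
radial. We therefore replace the distance by a quantity with values in the
reflection group of $\G_{p,q}$, and the order of the real numbers by the
Bruhat order.

Several ingredients are borrowed. White \cite{Wh} and Lyons and White
\cite{LW} proved monotonicity properties of random walks on a {\em fixed}
Coxeter group with respect to Bruhat-type orders. The device of resampling the
position within a pair $\{w,ws\}$ is used in \cite{LW}. Terragni \cite{Te}
showed that the growth of a Coxeter group is monotone in the Coxeter matrix.
Our flag systems are the thin chamber systems of Tits \cite{Ti}, and the rule
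\eqref{e:fold} below is the one obeyed by the Weyl distance in a building. A
related weight-valued distance on CAT(0) triangulated discs appears in
\cite{FKK}. Walls in complexes of even-sided polygons are a standard tool,
see \cite{HP}.

\begin{Examples}
(a) The tessellation $\G_{p,\infty}$ is the $p$-regular tree. Here the
distance of the walk from the root is itself a Markov chain, and comparison
with this model is classical.

(b) The situation is different for $\G_{4,4}=\Z^2$. The vertices $(2,0)$ and
$(1,1)$ lie on the same sphere, but have one and two inward neighbors,
respectively. Moreover, $\G_{4,5}$ neither covers $\Z^2$ nor contains it,
since it has odd cycles and no $4$-cycles. Theorem \ref{t:main} nevertheless
shows that its return probability is at most that of $\Z^2$ at every time.
Continuous time (or laziness) matters here: the discrete time walk can return
in five steps on $\G_{4,5}$, but not on $\Z^2$.
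\end{Examples}

\section{Basic notions and main results}

We first introduce flag systems and their Laplacians. The results follow in
Subsections \ref{ss:heat} and \ref{ss:spec}.

\subsection{Tessellations and flag systems}\label{ss:tess}

A {\em tessellation} is a connected, locally finite, simple graph, properly
embedded in a surface without boundary, such that every closed face is a disc
bounded by a cycle or a half plane bounded by a two-sided infinite path. It is
a {\em plane tessellation} if the surface is $\R^2$. The locally tessellating
planar graphs of \cite{KP1} are tessellations of the plane or of the sphere.

Let $S$ be a finite set. A {\em flag system} over $S$ is a set $X$ of {\em
flags} with fixed point free involutions $c\mapsto cs$, $s\in S$, such that
the {\em flag graph}, with edges $\{c,cs\}$, is connected. For $I\subset S$,
an {\em $I$-residue} is an orbit of the involutions in $I$, and $|I|$ is its
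{\em rank}. For $s\ne s'$, the $\{s,s'\}$-residue of $c$ is a cycle of even
length $2m_c(s,s')$, or a two-sided infinite path, in which case
$m_c(s,s')=\infty$.

The flags of a tessellation are the mutually incident triples $c=(v,e,f)$.
The involutions $s_0,s_1,s_2$ change only the vertex, the edge and the face,
respectively. Hence
$$ m_c(s_0,s_1)=|f|,\qquad m_c(s_1,s_2)=|v|,\qquad m_c(s_0,s_2)=2. $$
A Coxeter system $(W,S)$ with Coxeter matrix $m$ is a flag system under right
multiplication, with $m_c=m$ for all $c$. The flag system of $\G_{p,q}$ is the
Coxeter group with
\begin{equation}\label{e:W}
m(s_0,s_1)=q,\qquad m(s_1,s_2)=p,\qquad m(s_0,s_2)=2.
\end{equation}

\subsection{Laplacians}\label{ss:lap}

Let $X$ be a flag system and let $J\subsetneq S$ be such that all
$J$-residues are finite. We call them {\em vertices}, and write $[c]$ for the
vertex containing $c$. The vertices $[c]$ and $[cs]$, $s\notin J$, are
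neighbors. Let $P$ be the transition operator which, at a vertex $v$, chooses
$c\in v$ and $s\in S\setminus J$ uniformly and moves to $[cs]$. It is
reversible with respect to the number of flags in a vertex. We put $\Lc=I-P$
and define the random walk and the heat kernel by $e^{-t\Lc}$. For a
tessellation and $J=\{s_1,s_2\}$, these are the notions of the Introduction.

We fix a root vertex $o$ and a flag $c_0\in o$. The ball of radius $r$ about
$o$ is $B_r(o)$, and $\lc(B_r(o))$ is the smallest eigenvalue of $\Lc$ on this
ball with Dirichlet conditions. Objects belonging to the model $W$ carry a
bar. Thus $\bar\V=W/W_J$ and $\bar o=W_J$, where $W_J$ is the subgroup
generated by $J$.

\subsection{Heat kernel estimates}\label{ss:heat}

\begin{Thm}\label{t:main}
Let $3\le p<\infty$ and $3\le q\le\infty$. Let $\G$ be a tessellation with an
arbitrary root $o$, and take $\G_{p,q}$ as the model.
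\begin{itemize}
\item[(a)] Assume $|v|\le p$ and $|f|\le q$ for all vertices and faces. Then
there is an injection $\iota:\V\to\bar\V$ with $d(\bar o,\iota(v))=d(o,v)$
such that, for every $v$, the random walks started at $v$ and $\iota(v)$ can
be coupled with
$$ d(o,Z_t)\le d(\bar o,\bar Z_t)\quad\text{for all } t\ge0. $$
In particular, $k_t(v,o)\ge\bar k_t(\iota(v),\bar o)$.
\item[(b)] Assume that $\G$ is a plane tessellation with $|v|\ge p$ and
$|f|\ge q$ for all vertices and faces, where $1/p+1/q\le1/2$. Then there is a
$1$-Lipschitz surjection $\pi:\V\to\bar\V$ with $\pi^{-1}(\bar o)=\{o\}$ such
that, for every $v$, the random walks started at $v$ and $\pi(v)$ can be
coupled with
$$ d(o,Z_t)\ge d(\bar o,\bar Z_t)\quad\text{for all } t\ge0. $$
In particular, $k_t(v,o)\le\bar k_t(\pi(v),\bar o)$.
\end{itemize}
\end{Thm}

\begin{Remark}
The couplings also compare Green functions, exit times from balls and rates
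of escape. Part (a) needs no assumption on the surface, the cut locus or the
sign of the curvature. As a by-product, the injectivity of $\iota$ gives the
growth inequality conjectured in \cite{KP1}. Part (b) allows unbounded degrees
and infinite faces. We do not claim that $\pi$ preserves the distance from the
root.
\end{Remark}

Part (a) is a special case of a result in which the dimension plays no role.

\begin{Thm}\label{t:flag}
Let $(W,S)$ be a Coxeter system with Coxeter matrix $m$, and let $X$ be a flag
system over $S$ with
$$ m_c(s,s')\le m(s,s')\quad\text{for all } c\in X \text{ and } s\ne s'. $$
Let $J\subsetneq S$ be such that the $J$-residues of $X$ and $W$ are finite.
Then the conclusions of Theorem \ref{t:main}(a) hold for $X$ and the model
$W$.
\end{Thm}

\begin{Remark}
Consider a triangulation or a cubulation of an $n$-manifold in which every
$(n-2)$-cell lies in at most $k$ cells of dimension $n$. Its flags are the
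maximal chains of cells, and $s_i$ changes the cell of dimension $i$. With
$J=S\setminus\{s_n\}$, Theorem \ref{t:flag} compares the simple random walk on
the dual graph with the one for the regular model $\{3,\dots,3,k\}$ or
$\{4,3,\dots,3,k\}$. For cubulations with $k=4$, the model is $\Z^n$.

One may also take for $X$ a second Coxeter group, and $J=\emptyset$. It
follows that the spectral radius of the simple random walk on a Coxeter group
is non-increasing, and its speed is non-decreasing, in every entry of the
Coxeter matrix.
\end{Remark}

In higher dimensions we prove an upper bound only for the model $\Z^n$ and the
physical Laplacian. Let $o$ and $v$ be vertices of an $n$-dimensional CAT(0)
cube complex. Let $\omega_j(v)$ be the largest size of a set of hyperplanes
separating $o$ from $v$, no $j+1$ of which cross pairwise. Put $\omega_0=0$
and
$$ \theta(v)=(\omega_j(v)-\omega_{j-1}(v))_{j=1}^n\in\Z^n. $$
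The entries of $\theta(v)$ add up to $d(o,v)$. In $\Z^n$ with $o=0$, they are
the absolute values of the coordinates of $v$, in decreasing order.

\begin{Thm}\label{t:cube}
Let $Q$ be a locally finite CAT(0) cube complex in which all maximal cubes
have dimension $n$ and every $(n-1)$-cube lies in at least two $n$-cubes. Then
the physical Laplacians of the $1$-skeleton of $Q$ and of $\Z^n$ satisfy
$$ e^{-t\Lp_Q}(v,o)\le e^{-t\Lp_{\Z^n}}(\theta(v),0) $$
for all vertices $o,v$ and all $t\ge0$. Equality holds for $Q=\Z^n$.
\end{Thm}

\subsection{Spectral applications}\label{ss:spec}

\begin{Cor}[Combinatorial version of Cheng's Theorem]\label{c:cheng}
Under the assumptions of Theorem \ref{t:main}(a), we have
$\lc(B_r(o))\le\lc(B_r(\bar o))$ for all $r$. If $\G$ is infinite, then
$$ \lc_0(\G)\le\lc_0^{ess}(\G)\le\lc_0(\G_{p,q}). $$
The same holds for $X$ and $W$ in Theorem \ref{t:flag}.
\end{Cor}

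\begin{Cor}[Sharp form of McKean's Theorem]\label{c:mckean}
Under the assumptions of Theorem \ref{t:main}(b), we have
$\lc(B_r(o))\ge\lc(B_r(\bar o))$ for all $r$, and
$$ \lc_0(\G)\ge\lc_0(\G_{p,q}). $$
\end{Cor}

\begin{proof}[Proof of both corollaries]
By the Perron--Frobenius theorem, $\lc(B_r(o))$ is the exponential decay rate
of the probability that the walk from $o$ stays in $B_r(o)$ up to time $t$.
The couplings compare these probabilities. Moreover, $\lc(B_r(o))\to\lc_0$ as
$r\to\infty$. Finally, an infinite graph contains infinitely many disjoint
balls of radius $r$, whose normalised ground states tend weakly to zero. Since
the root is arbitrary, this gives $\lc_0^{ess}\le\lc(B_r(\bar o))$ for every
$r$ in Corollary \ref{c:cheng}.
\end{proof}

For tessellations, both corollaries also hold for the physical Laplacian.
Indeed, $\Lp=p\Lc$ on $\G_{p,q}$, and the Rayleigh quotient of $\Lp$ on $\G$
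is at most (at least) $p$ times that of $\Lc$ if all degrees are at most (at
least) $p$.

Next we treat equality in Corollary \ref{c:mckean}. Call a vertex {\em
irregular} if its degree exceeds $p$ or if it lies on a face whose degree
exceeds $q$.

\begin{Thm}\label{t:equal}
Let $p,q<\infty$ with $1/p+1/q<1/2$, and let $\G$ be a plane tessellation with
$|v|\ge p$ and $|f|\ge q$ for all vertices and faces. Then
$\lc_0(\G)=\lc_0(\G_{p,q})$ if and only if $\G$ contains balls of arbitrarily
large radius without irregular vertices.
\end{Thm}

In particular, if the automorphism group of $\G$ has finitely many vertex
orbits, then equality holds only for $\G=\G_{p,q}$. Also, $\lc_0(\G_{p,q})$ is
strictly increasing in $p$ and in $q$ in the hyperbolic range.

\begin{Example}
The graph $\G_{8,8}$ is the Cayley graph of the surface group of genus two.
The estimates of Nagnibeda \cite{Na} and Gou\"ezel \cite{Go} give
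$$ 0.3371\le\lc_0(\G_{8,8})\le0.3373. $$
Hence $\lc_0(\G)\ge0.3371$ for every plane tessellation with $|v|,|f|\ge8$.
The optimal Cheeger constant $1/\sqrt2$ from \cite{Oh}, inserted in Fujiwara's
inequality as in \cite{KP1}, yields only $1-1/\sqrt2\approx0.2929$. Likewise,
$\lc_0^{ess}(\G)\le0.3373$ for every infinite tessellation with
$|v|,|f|\le8$.
\end{Example}

\section{Proof of Theorems 1 and 2}

We use the following facts about a Coxeter system $(W,S)$ and its Bruhat order
$\le$; see \cite[Chapters 1--3]{BB}. The elements $w$ and $ws$ are always
comparable, and $s\in S$ is a {\em descent} of $w$ if $ws<w$.
\begin{itemize}
\item[(C1)] Every word for $w$ contains a reduced word for $w$ as a subword.
Any two reduced words for $w$ are related by braid moves.
\item[(C2)] We have $u\le w$ if and only if some, equivalently every, reduced
word for $w$ contains a word for $u$ as a subword.
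\item[(C3)] (Lifting.) If $u\le w$, then $\min(u,us)\le\min(w,ws)$ and
$\max(u,us)\le\max(w,ws)$.
\item[(C4)] If $ws>w$ and $su>u$, then $wu<wsu$.
\item[(C5)] Each coset $wW_I$ has exactly one element without descents in $I$,
namely its shortest one. If $W_I$ is finite, it has exactly one element for
which all of $I$ are descents, namely its longest one. If $W_I$ is infinite,
it has no such element.
\end{itemize}
The {\em Demazure product} is $w*s=\max(w,ws)$. For a word $\wa$, we define
$w*\wa$ letter by letter. Note that $1*\wa$ is represented by a subword of
$\wa$.

For a flag $c$, put $\|c\|=d(o,[c])$. This is the least number of letters
outside $J$ in a word $\wa$ with $c=c_0\wa$. In $W$ we take $1$ as the base
flag. By (C1), this least number is then attained by a reduced word, and (C2)
gives
\begin{equation}\label{e:mono}
u\le w\quad\Longrightarrow\quad\|u\|\le\|w\|.
\end{equation}

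Both couplings come from the following notion.

\begin{Definition}
A set $\Rel\subset X\times W$ is an {\em exchange relation} if, for all
$(c,w)\in\Rel$ and $s\in S$, there is a bijection $\{c,cs\}\to\{w,ws\}$ whose
graph lies in $\Rel$. Vertices $v$ of $X$ and $x$ of $W$ are {\em related} if
$\Rel\cap(v\times x)\ne\emptyset$.
\end{Definition}

\begin{Prop}\label{p:couple}
Let $\Rel$ be an exchange relation and let $v,x$ be related vertices.
\begin{itemize}
\item[(i)] There is a probability measure $\nu_{v,x}$ on
$\Rel\cap(v\times x)$ whose marginals are uniform on $v$ and on $x$.
\item[(ii)] The random walks started at $v$ and $x$ can be coupled so that
they are related at all times.
\end{itemize}
\end{Prop}

\begin{proof}
Fix one bijection for each $(c,w)\in\Rel$ and each $s$. An {\em $s$-update}
replaces $(c,w)$ by one of the two pairs in the graph of this bijection, each
with probability $1/2$. The new pair lies in $\Rel$. Each coordinate, viewed
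alone, stays or is multiplied by $s$ with probability $1/2$.

(i) This is trivial if $J=\emptyset$. Otherwise start in
$\Rel\cap(v\times x)$ and repeatedly apply $s$-updates with independent
uniform $s\in J$. Each coordinate performs the lazy random walk on a finite
connected regular multigraph, so its law tends to the uniform one. Any limit
point of the joint laws can be taken as $\nu_{v,x}$.

(ii) From a related pair $(v,x)$, sample a pair of flags from $\nu_{v,x}$,
apply an $s$-update with uniform $s\in S\setminus J$, and record the two
vertices. They are again related, and each coordinate has made one step of
$(I+P)/2$. Performing these steps at the times of a Poisson process of rate
two gives each coordinate the generator $P-I=-\Lc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flag} and Theorem \ref{t:main}(a)]
For $A\subset X$, put $AT_s=A\cup As$. Let $s\neq s'$ and $m(s,s')<\infty$.
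Applying the alternating product $T_sT_{s'}T_s\cdots$ with $k$ factors to
$\{c\}$ gives an arc of $2k$ flags in the $\{s,s'\}$-residue of $c$, until
this residue is exhausted. Since $m_c(s,s')\le m(s,s')$, both alternating
products with $m(s,s')$ factors send any set $A$ to the union of the
$\{s,s'\}$-residues which meet it. Thus the operators $T_s$ satisfy the braid
relations of $W$. By (C1), the set
$$ \Omega_w=\{c_0\}T_{a_1}\cdots T_{a_k}
=\{c_0\wb\mid \wb\text{ is a subword of }a_1\cdots a_k\} $$
does not depend on the reduced word $a_1\cdots a_k$ chosen for $w$.

We claim that $\Rel=\{(c,w)\mid c\in\Omega_w\}$ is an exchange relation. Let
$c\in\Omega_w$ and $u=\min(w,ws)$. Then
\begin{equation}\label{e:Omega}
\Omega_w\subset\Omega_{us}=\Omega_u\cup\Omega_us.
\end{equation}
So both $c$ and $cs$ lie in $\Omega_{us}$, and at least one of them lies in
$\Omega_u$. We match that one with $u$ and the other with $us$.

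Choosing a reduced word for $w$ with $\|w\|$ letters outside $J$, we see that
\begin{equation}\label{e:dista}
c\in\Omega_w\quad\Longrightarrow\quad\|c\|\le\|w\|.
\end{equation}
Hence Proposition \ref{p:couple} provides the required coupling from any pair
of related vertices.

It remains to construct $\iota$. By \eqref{e:Omega} and induction,
$c_0\wa\in\Omega_{1*\wa}$ for every word $\wa$. So for each vertex $v$ there
is an element $w$ with $\Omega_w\cap v\ne\emptyset$ and $\|w\|\le d(o,v)$. Let
$w_v$ be such an element of minimal length, and put $\iota(v)=w_vW_J$. Then
$v$ and $\iota(v)$ are related, and $\|w_v\|=d(o,v)$ by \eqref{e:dista}.

If $s\in J$ were a descent of $w_v$, then $\Omega_{w_vs}$ would meet $v$ by
\eqref{e:Omega}, contradicting minimality. So $w_v$ is the shortest element of
the coset $\iota(v)$. Now let $\wa$ be any reduced word for $w_v$. Some
subword $\wb$ of $\wa$ satisfies $c_0\wb\in v$. If $\wb$ were a proper
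subword, then $1*\wb<w_v$ and $\Omega_{1*\wb}\cap v\ne\emptyset$, which by
\eqref{e:mono} again contradicts minimality. Therefore $v=[c_0\wa]$. Thus $v$
is determined by $\iota(v)$, and $\iota$ is injective.
\end{proof}

For part (b) we need a consequence of non-positive curvature. Let $\delta(c)$
be the distance from $c_0$ to $c$ in the flag graph, and let $d_R$ be the path
metric within a residue $R$.

\begin{Prop}\label{p:gate}
Let $X$ be the flag system of a plane tessellation with $\kappa_C\le0$ in all
corners. Then every residue $R$ of rank two contains a flag $b$, called its
{\em gate}, with
$$ \delta(c)=\delta(b)+d_R(b,c)\quad\text{for all } c\in R. $$
\end{Prop}

\begin{proof}
Draw each flag $(v,e,f)$ as a point of $f$ near $v$ and $e$. This embeds the
flag graph in the plane. Its faces, which we call {\em tiles}, are bounded by
the residues of rank two. There is a $2|v|$-gon for each vertex, a quadrangle
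for each edge, and a $2|f|$-gon or a half plane for each face. Make each tile
a regular Euclidean polygon, or a Euclidean half plane, with edges of length
one. We obtain a complete surface $Y$, homeomorphic to $\R^2$ and flat away
from the flags. The total angle at $(v,e,f)$ is
$$ \frac\pi2+\Big(\pi-\frac\pi{|v|}\Big)+\Big(\pi-\frac\pi{|f|}\Big)
=2\pi-\pi\kappa_C(v,f)\ge2\pi. $$
By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, $Y$ is a CAT(0) space. In
particular, geodesics are unique and local geodesics are geodesics.

A {\em wall} is the geodesic line which bisects an edge of the flag graph
perpendicularly. It crosses a finite tile through the center to the midpoint
of the opposite edge, and it runs to infinity on entering a half plane. Hence
it avoids the flags, and each edge meets exactly one wall. A wall is a
properly embedded line, so it separates $Y$ into two sides. A geodesic segment
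containing two points of a wall is contained in that wall, by uniqueness of
geodesics and because $Y$ is flat near the wall. So a segment starting at
$c_0$ meets each wall at most once, and transversally.

We claim that $\delta(c)$ is the number of walls separating $c_0$ from $c$.
Every edge path from $c_0$ to $c$ crosses all these walls, which gives one
inequality. The geodesic segment from $c_0$ to $c$ crosses each of them once
and crosses no other wall. After small detours around the centers of tiles, it
crosses them one at a time. Each component of the complement of the union of
all walls contains exactly one flag, and components with a common boundary arc
contain adjacent flags. The components visited thus give an edge path of the
required length.

Let $R$ be finite, and let $z$ be the center of its tile. The segment from
$c_0$ to $z$ meets the walls through $z$ only in $z$. Just before reaching
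$z$, it lies in the component of some flag $b\in R$. So no wall through $z$
separates $c_0$ from $b$. A shortest arc in $R$ from $b$ to $c$ crosses
$d_R(b,c)$ distinct walls, all passing through $z$. The assertion follows from
the claim.

Let $R$ be infinite. The walls through two edges of $R$ have a common
perpendicular $[a,a']$ in the interior of the half plane. They are disjoint,
since a common point $y$ would satisfy both $d_Y(y,a)<d_Y(y,a')$ and
$d_Y(y,a')<d_Y(y,a)$, by the CAT(0) law of cosines. Consider the walls through
the two edges of $R$ at a flag $c$. Each lies on the side of the other which
contains $c$. Hence their sides not containing $c$ are disjoint, and they
cannot both separate $c_0$ from $c$. By the claim, $\delta$ changes by $\pm1$
along each edge and has no local maximum on $R$. So it increases in both
directions from its minimum $b$.
\end{proof}

\begin{Prop}\label{p:fold}
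Let $\G$ be as in Theorem \ref{t:main}(b), with flag system $X$, and let $W$
be given by \eqref{e:W}. There is a map $\phi:X\to W$ with $\phi(c_0)=1$ and
\begin{equation}\label{e:dem}
\phi(cs)=\phi(c)*s\quad\text{whenever }\delta(cs)>\delta(c).
\end{equation}
For all $c\in X$ and $s\in S$, it satisfies
\begin{equation}\label{e:fold}
\phi(cs)=\phi(c)s\qquad\text{or}\qquad\phi(cs)=\phi(c)>\phi(c)s.
\end{equation}
\end{Prop}

\begin{proof}
We first note the following property of the Demazure product.
\begin{itemize}
\item[$(*)$] If $m(s,s')<\infty$ and $\wa$ is an alternating word in $s,s'$ of
length at least $m(s,s')$, then $w*\wa$ is the longest element of
$wW_{\{s,s'\}}$.
\end{itemize}
Indeed, until the longest element is reached, every letter except possibly the
first increases the length. The first letter fails to do so only if $w$ is not
shortest in its coset, and then at most $m(s,s')-1$ increases are needed.

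Define $\phi(c)$ by induction on $\delta(c)$: choose $s$ with
$\delta(cs)<\delta(c)$ and put $\phi(c)=\phi(cs)*s$. Suppose that $s'\ne s$ is
another possible choice. By Proposition \ref{p:gate}, the $\{s,s'\}$-residue
of $c$ is a cycle, $c$ is opposite to its gate $b$, and $\delta$ increases
along both arcs from $b$ to $c$. These arcs have length
$m_c(s,s')\ge m(s,s')$. By induction and $(*)$, both $\phi(cs)*s$ and
$\phi(cs')*s'$ are the longest element of $\phi(b)W_{\{s,s'\}}$. So $\phi$ is
well defined and satisfies \eqref{e:dem}. Since $\delta$ differs at the two
ends of every edge, \eqref{e:fold} follows by applying \eqref{e:dem} at the
end nearer to $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(b)]
We show that
\begin{equation}\label{e:relb}
\Rel=\{(c,w)\mid w\le\phi(c)\}
\end{equation}
is an exchange relation. Let $w\le u=\phi(c)$. By \eqref{e:fold}, one of the
flags $c,cs$ is mapped to $\max(u,us)$, and the other to an element
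$\ge\min(u,us)$. By (C3), we can match the first with $\max(w,ws)$ and the
second with $\min(w,ws)$.

By \eqref{e:fold}, $\phi(c_0\wa)$ is represented by a subword of $\wa$.
Together with \eqref{e:mono}, this gives $\|w\|\le\|\phi(c)\|\le\|c\|$ for
$(c,w)\in\Rel$. So Proposition \ref{p:couple} provides the required coupling
from any pair of related vertices.

Put $\pi([c])=\phi(c)W_J$. By \eqref{e:fold}, this map is well defined and
$1$-Lipschitz, and $v$ is related to $\pi(v)$. It is surjective, because
\eqref{e:fold} implies $\phi(c_0\wa)=w$ for every reduced word $\wa$ for $w$.
Finally, if $[c]\ne o$, then a shortest word $\wa$ with $c=c_0\wa$ contains
$s_0$. Hence $\phi(c)=1*\wa\ge s_0$, and $\pi([c])\ne\bar o$.
\end{proof}

\section{Proof of Theorem 3}

Let $P_v$ be the set of hyperplanes separating $o$ from $v$. We order it by
$a<b$ if $a$ separates $o$ from $b$. We use the following standard facts (see
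\cite{Sa,AOS}).
\begin{itemize}
\item Two elements of $P_v$ are incomparable if and only if they cross. At
most $n$ hyperplanes cross pairwise.
\item Distinct edges at $v$ are dual to distinct hyperplanes, and we identify
them with these. They span a cube, which is then unique, if and only if they
cross pairwise.
\item If $v'\sim v$, then $P_{v'}$ arises from $P_v$ by adding or deleting the
hyperplane of the edge $vv'$, and this hyperplane is maximal in the larger
set. We call the edge {\em ascending} or {\em descending} at $v$, accordingly.
\end{itemize}
Thus $\omega_j(v)$ is the largest size of a subset of $P_v$ of width at most
$j$. For any finite poset, the differences $\omega_j-\omega_{j-1}$ are
non-increasing in $j$, by the theorem of Greene and Kleitman \cite{GK}. Adding
a maximal element increases one of these differences by one and leaves the
others unchanged; this is the monotonicity theorem in \cite[Section 3]{BF}.
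Along an edge, $\theta$ therefore changes by $\pm e_i$ for one standard basis
vector $e_i$. We call $i$ the {\em row} of the edge. The row is at most $j$ if
and only if $\omega_j$ changes along the edge.

\begin{Prop}\label{p:rows}
Every vertex $v$ has degree at least $2n$. For $1\le j\le n$, at most $j$
descending edges and at least $j$ ascending edges at $v$ have row at most $j$.
\end{Prop}

\begin{proof}
Let $U\subset P_v$ have width at most $j$ and size $\omega_j(v)$. The
descending edges form an antichain, and those of row at most $j$ belong to
$U$. Hence there are at most $j$ of the latter.

The descending edges span a cube. Extend it to an $n$-cube with edges
$a_1,\dots,a_n$ at $v$. The $(n-1)$-cube spanned by the $a_k$, $k\ne i$, lies
in a second $n$-cube. Let $b_i$ be the remaining edge of that cube at $v$.
Then $b_i$ crosses $a_k$ for $k\ne i$, and so it does not cross $a_i$. It
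follows that the $2n$ edges $a_i,b_i$ are distinct and that all $b_i$ are
ascending.

If $U$ has width less than $j$, then $U\cup\{b_i\}$ has width at most $j$.
Every $b_i$ then has row at most $j$, and we are done. Otherwise, partition
$U$ into $j$ chains by Dilworth's theorem. Every antichain of size $j$ in $U$
meets each chain. In each chain, take the highest element which belongs to
such an antichain, and call the resulting set $T$. If $A\subset U$ is an
antichain of size $j$, then each element of $T$ is $\ge$ some element of $A$.
Consequently $T$ is an antichain: if $y<y'$ in $T$, then an antichain $A$ of
size $j$ containing $y'$ would also contain an element $\le y$.

Let $b$ be an ascending edge of row greater than $j$. Then $U\cup\{b\}$ has
width $j+1$, so $b$ is incomparable with all elements of some antichain
$A\subset U$ of size $j$. Hence $b$ is above no element of $T$. Being maximal
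in $P_v\cup\{b\}$, it crosses all elements of $T$.

Now suppose that neither $a_i$ nor $b_i$ is an ascending edge of row at most
$j$. We claim that $a_i$ crosses all elements of $T$. If $a_i$ is ascending,
this was just shown. If $a_i$ is descending, then $a_i<b_i$. As $b_i$ crosses
all elements of $T$, none of them is $\le a_i$. Since $a_i$ is maximal in
$P_v$, the claim follows. These edges $a_i$, together with the $j$ elements of
$T$, cross pairwise. So there are at most $n-j$ such indices $i$, and each of
the other indices provides an ascending edge of row at most $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cube}]
We have $f_t(x):=e^{-t\Lp_{\Z^n}}(x,0)=\prod_i\beta_t(x_i)$, where $\beta_t$
is the law of the difference of two independent Poisson variables of mean $t$.
This law is even, and it is log-concave as a convolution of log-concave
sequences. So for $t>0$ the ratio $r(k)=\beta_t(k+1)/\beta_t(k)$ is
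non-increasing on $\Z$, and $r(0)\le1$. Write $\theta=\theta(v)$. Since
$f_t(\theta\pm e_i)=r(\pm\theta_i)f_t(\theta)$ and
$\theta_1\ge\dots\ge\theta_n\ge0$, we obtain
$$ f_t(\theta-e_1)\ge\dots\ge f_t(\theta-e_n)\ge
f_t(\theta+e_n)\ge\dots\ge f_t(\theta+e_1) $$
and $f_t(\theta+e_n)\le f_t(\theta)$.

Put $F_t(v)=f_t(\theta(v))$. List the descending and the ascending edges at
$v$ separately, by increasing row. Let $k\le n$ be the number of descending
edges. By Proposition \ref{p:rows}, the value of $F_t$ at the other end of the
$i$-th descending edge is at most $f_t(\theta-e_i)$. For $i\le n$, its value
at the other end of the $i$-th ascending edge is at most $f_t(\theta+e_i)$.
There remain at least $n-k$ ascending edges. At their ends $F_t$ is at most
$f_t(\theta+e_n)$, hence at most $f_t(\theta)$ and at most every
$f_t(\theta-e_i)$. Therefore
$$ -\Lp_QF_t(v)\le-(\Lp_{\Z^n}f_t)(\theta)=\partial_tF_t(v). $$
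So $F_t$ is a non-negative supersolution of the heat equation with
$F_0=\delta_o$. By the maximum principle, it dominates the Dirichlet heat
kernel with pole $o$ of every finite set. These kernels increase to
$e^{-t\Lp_Q}(\cdot,o)$ (see \cite{Woj}), and the theorem follows.
\end{proof}

\section{Proof of Theorem 4}

We transplant a positive eigenfunction of $\G_{p,q}$ to $\G$, and show that it
becomes a uniformly strict supersolution near the irregular vertices. Let
$L=I-\Lc/2$ on $\G$, and let $\bar L$ be the same operator on $\G_{p,q}$. Then
$\|L\|=1-\lc_0(\G)/2$, and $\rho:=\|\bar L\|<1$ by \cite[Corollary 1]{KP1}.

We regard functions on vertices as functions on flags. Put
$$ E_jg(c)=\tfrac12\big(g(c)+g(cs_j)\big),\qquad j=0,1,2, $$
and let $E_Jg(c)$ be the mean of $g$ over $[c]$. Then $E_JE_1=E_JE_2=E_J$, and
$L=E_JE_0=E_JE_2E_1E_0$ on functions of vertices. The same holds for $\bar L$.

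Call a function $g$ on $W$ {\em decreasing} if $u\le w$ implies
$g(u)\ge g(w)$. For such $g$, the exchange relation \eqref{e:relb} and
Proposition \ref{p:couple}(i) give
\begin{equation}\label{e:avg}
E(g\circ\phi)(c)\le(Eg)(w)\quad\text{for } w\le\phi(c)
\text{ and } E\in\{E_0,E_1,E_2,E_J\}.
\end{equation}
This applies in particular to $X=W$ and $\phi={\rm id}$. So these four
operators, and hence $\bar L$, preserve decreasing functions.

The indicator function $\chi_r$ of $B_r(\bar o)$ is decreasing by
\eqref{e:mono}. So is the Dirichlet ground state of this ball, being the limit
of the functions $(\chi_r\bar L)^k\chi_r$, normalised to be one at $\bar o$.
Letting $r\to\infty$ along a subsequence, we obtain a decreasing function
$h>0$ on $\bar\V$ with $\bar Lh=\rho h$. It is invariant under the left action
of $W_J$. The eigenvalue equation gives
\begin{equation}\label{e:harnack}
h(y)\le2p\,h(x)\quad\text{for } x\sim y.
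\end{equation}

Put $g_0=h$ and $g_{j+1}=E_jg_j$ for $j=0,1,2$. These functions are
decreasing. Define vertices $y_{-1}=\bar o$ and $y_j=s_jy_{j-1}$. Then
$y_0,y_1,y_2$ are three distinct neighbors of $\bar o$, and $s_2y_0=y_0$. We
have
$$ g_1(w)=\tfrac12h(w\bar o)+\tfrac12h(wy_0),\qquad
g_2(w)=\tfrac12h(w\bar o)+\tfrac14h(wy_0)+\tfrac14h(wy_1). $$
Hence, for $j=0,1,2$,
\begin{equation}\label{e:D}
g_j(ws_j)-g_j(w)=2^{-j}D_j(w),\quad\text{where }
D_j(w)=h(wy_j)-h(wy_{j-1}).
\end{equation}
In particular, $D_j(w)\ge0$ if $s_j$ is a descent of $w$.

\begin{Prop}\label{p:strict}
There is $\varepsilon>0$ with the following property. If $i\in\{0,1\}$ and
both $s_i$ and $s_{i+1}$ are descents of $w\in W\setminus W_J$, then
$$ D_i(w)+D_{i+1}(w)\ge\varepsilon h(w). $$
\end{Prop}

\begin{proof}
Realise $\G_{p,q}$ in the hyperbolic plane, and identify $W$ with the set of
triangles of its barycentric subdivision. Left multiplication by $s_j$ is the
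reflection in a side of the triangle $1$. Let $\Hh_j$ be the open half plane
bounded by this mirror on the side of the triangle $1$. A vertex in $\Hh_j$
has the form $u\bar o$ with $s_ju>u$. Thus (C4) shows that, for vertices
$x\in\Hh_j$,
\begin{equation}\label{e:refl}
h(wx)\ge h(ws_jx)\ \text{ if } ws_j>w,\qquad
h(wx)\le h(ws_jx)\ \text{ if } ws_j<w.
\end{equation}
Moreover, the vertices in $\Hh_j$ span a connected subgraph. To see this, join
two of them by a curve in $\Hh_j$ which avoids all other vertices. Each edge
met by the curve has an end in $\Hh_j$. Each face is a compact convex polygon,
so its vertices in $\Hh_j$ are connected along its boundary.

Suppose the proposition fails. Then there are $i$ and elements $w_n$ as in the
statement with $D_j(w_n)/h(w_n)\to0$ for $j=i,i+1$. By \eqref{e:harnack}, we
may assume that the functions $x\mapsto h(w_nx)/h(w_n\bar o)$ converge
pointwise to a function $\psi>0$ with $\bar L\psi=\rho\psi$.

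Let $j\in\{i,i+1\}$ and $\xi=\psi\circ s_j-\psi$. This function satisfies
$\bar L\xi=\rho\xi$ and is odd under $s_j$. It is non-negative on $\Hh_j$ by
\eqref{e:refl}. It vanishes at $y_{j-1}$ and at $y_j$, one of which lies in
$\Hh_j$. Every neighbor of a vertex $x\in\Hh_j$ lies in $\Hh_j$, lies on the
mirror, or equals $s_jx$. So if $\xi(x)=0$, then $\xi\ge0$ at all neighbors of
$x$, and the eigenvalue equation forces $\xi=0$ there. By connectedness,
$\xi=0$ everywhere. Hence $\psi$ is invariant under the dihedral group
generated by $s_i$ and $s_{i+1}$. Let $z$ be the longest element of this
group, and let $s_l$ be the third generator of $W$.

Since $W$ is infinite, (C5) gives $w_ns_l>w_n$. By \eqref{e:refl}, we have
$\psi\ge\psi\circ s_l$ on $\Hh_l$. On the other hand, $w_nz$ is shortest in
its dihedral coset. So either $s_l$ is a descent of $w_nz$, or $w_nz=1$. In
the second case $i=0$, because $w_n\notin W_J$, and then $l=2$ and
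$h\circ s_l=h$. In both cases $h(w_nzx)\le h(w_nzs_lx)$ for $x\in\Hh_l$. As
$\psi\circ z=\psi$, we obtain $\psi\le\psi\circ s_l$ on $\Hh_l$ in the limit.
Thus $\psi$ is invariant under all of $W$ and is therefore constant. This
contradicts $\rho<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:equal}]
Assume first that there are arbitrarily large balls without irregular
vertices. Choose base flags at their centers. A subsequence of the resulting
rooted flag systems converges locally to a flag system $X_\infty$ with $m_c=m$
for all $c$. By Corollary \ref{c:cheng}, the ball of radius $r$ in $X_\infty$
has smallest Dirichlet eigenvalue at most $\lc(B_r(\bar o))$. This eigenvalue
problem involves only finitely many flags, so it also occurs in $\G$. Hence
$\lc_0(\G)\le\lc(B_r(\bar o))$ for all $r$, and Corollary \ref{c:mckean} gives
equality.

Now assume that every vertex is within a fixed distance of an irregular one.
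Put $H=h\circ\phi$ and
$$ \gamma_j(c)=\tfrac12\big(g_j(\phi(c)s_j)-g_j(\phi(cs_j))\big),
\qquad j=0,1,2. $$
Then $E_j(g_j\circ\phi)=g_{j+1}\circ\phi-\gamma_j$. In the first case of
\eqref{e:fold} we have $\gamma_j(c)=0$. In the second case,
$\gamma_j(c)=2^{-j-1}D_j(\phi(c))\ge0$ by \eqref{e:D}. Using \eqref{e:avg} and
$E_Jg_3=\rho h$, we find
\begin{equation}\label{e:gain}
LH=E_J(g_3\circ\phi)-E_J(\gamma_0+\gamma_1+\gamma_2)
\le\rho H-E_J(\gamma_0+\gamma_1+\gamma_2).
\end{equation}

Call a flag $c$ {\em stalled} if $\phi(c)=\phi(cs_i)=\phi(cs_{i+1})$ for $i=0$
or $i=1$. If $c$ is stalled and $[c]\ne o$, then $\phi(c)\notin W_J$, and
Proposition \ref{p:strict} gives
$(\gamma_0+\gamma_1+\gamma_2)(c)\ge\varepsilon H(c)/8$. Let $K$ be the set of
vertices $v\ne o$ at which a proportion of at least $1/(2p+2)$ of the flags is
stalled. Then \eqref{e:gain} yields
\begin{equation}\label{e:super}
LH\le\rho H-\varepsilon'\chi_KH,\qquad
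\varepsilon'=\frac{\varepsilon}{8(2p+2)}.
\end{equation}

Next we locate $K$. In an $\{s_i,s_{i+1}\}$-residue, every flag at distance
more than $m(s_i,s_{i+1})$ from the gate is stalled, by \eqref{e:dem} and
$(*)$. A vertex with $|v|>p$ therefore has at least $2|v|-2p-1$ stalled flags,
and so lies in $K\cup\{o\}$. A vertex of degree $p$ with at least one stalled
flag also lies in $K\cup\{o\}$. In a face with $|f|>q$, each flag is within
$q+1$ steps of a stalled one. So every irregular vertex is within distance
$q+1$ of $K\cup\{o\}$. Since $\G$ is infinite and locally finite, $K$ is
non-empty, and there is $N$ such that every vertex is within distance $N$ of
$K$.

Given $v$, consider a shortest path from $v$ to $K$, ending at $a\in K$. All
its vertices other than $a$ have degree $p$ or equal $o$, so their degree is
at most $|o|$. Since $L$ stays put with probability $1/2$, we have
$L^N(v,a)\ge(2|o|)^{-N}$. As $\pi$ is $1$-Lipschitz, \eqref{e:harnack} gives
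$H(a)\ge(2p)^{-N}H(v)$. Applying $L^N$ to \eqref{e:super}, we conclude that
$$ L^{N+1}H\le\big(\rho^{N+1}-\varepsilon'(4p|o|)^{-N}\big)H. $$
The operator $L$ is self-adjoint with a non-negative kernel, and $H>0$. So the
Schur test gives $\|L\|<\rho$, that is, $\lc_0(\G)>\lc_0(\G_{p,q})$.
\end{proof}

\end{document}
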